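# A short proof of large-data BV existence for the one-dimensional Euler–Poisson system with γ near 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoshal, Haspot and Jana proved that the one-dimensional Euler–Poisson system with pressure $\rho^\gamma$ has a BV solution on any given time interval, for arbitrarily large BV data, if $\gamma$ is close enough to 1. We give a short, self-contained proof. It needs no interaction potential, no mesh curves, no charge corrector and no random sampling. The variation estimate rests on one triangle inequality for wave strengths, which we prove directly. A greedy choice of the sampling points in Glimm's scheme then gives both the bound on the electric field and the consistency of the scheme.

## 1. Introduction

Consider the system

$$
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_x=-\rho\,(\sigma u+\kappa\Psi),\\
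\Psi(t,x)=\Psi_-(t)-\beta\int_{-\infty}^x\big(\rho(t,x')-\mu(x')\big)\,dx'
\end{gathered}
\tag{1}
$$

with initial data $(\rho_0,u_0)$. The functions $\sigma(x)$, $\mu(x)$, $\Psi_-(t)$ are given, and $\kappa,\beta$ are positive constants ($q/m$ and $q/e$ in [GHJ]). As in [GHJ], we assume that for some $L>0$ and some constants $\mu_\pm,u_{0,\pm},\sigma_\pm$,

$$
\rho_0=\mu=\mu_\pm,\qquad u_0=u_{0,\pm},\qquad \sigma=\sigma_\pm\qquad\text{for }\pm x>L. \tag{2}
$$

**Theorem.** *Let $T>0$. Let $\rho_0,u_0,\sigma\in BV(\mathbb R)$, $\mu\in L^\infty(\mathbb R)$ and $\Psi_-\in L^\infty(0,\infty)$. Assume (2) and $\inf\rho_0>0$. Then there are $\gamma_0\in(1,2)$ and $C>0$ such that, for every $\gamma\in(1,\gamma_0]$, system (1) has a weak solution on $[0,T]\times\mathbb R$ with initial data $(\rho_0,u_0)$ and the following properties.*

1. *$C^{-1}\le\rho\le C$, $|u|\le C$ and $\mathrm{TV}\,(\rho,u)(t,\cdot)\le C$ for all $t\in[0,T]$.*
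2. *The map $t\mapsto(\rho,u)(t,\cdot)$ is Lipschitz into $L^1(J)$ for every bounded interval $J$.*
3. *For $\pm x>C$, we have $\rho=\mu_\pm$ and $u=u_\pm(t)$ is independent of $x$.*

This contains the main theorem of [GHJ] (Theorem 1.1 there), which also assumes $\sigma,\mu\ge0$ and $\mu,\Psi_-\in BV$. We do not discuss the separate boundary value problem in [GHJ, §5].

### Earlier work

For gas dynamics without sources, Nishida [N] obtained large BV solutions for $\gamma=1$ from Glimm's scheme [G]. Nishida and Smoller [NS] treated $\gamma$ near 1 with a quadratic interaction potential.

Bakhvalov [B] gave conditions on the shock curves under which a linear functional of Nishida's type does not increase. DiPerna [D] showed that, after a change of Riemann invariants, these conditions hold on any given compact set of non-vacuum states when $\gamma$ is near 1. Frid [F] extended this approach to a class of damping terms. Such a functional can be read as the total variation of a scalar function of the state, an observation due to Liu (see [CJ, §1]). Chen and Jenssen [CJ] showed that for $\gamma>1$ no such function works on the whole state space.

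For Euler–Poisson, bounded weak solutions are known by compensated compactness [MN], without BV bounds. Poupaud, Rascle and Vila [PRV] constructed large BV solutions for $\gamma=1$.

For $\gamma>1$, the only proof of the theorem that I know is the one in [GHJ]. It imports the interaction estimates of [NS]. It adds a ten-case analysis of the effect of the source on a Riemann problem, and a double induction over mesh curves. It takes from [PRV] a corrector for the total charge and the proof of convergence.

### What is new

The contribution is the proof. It keeps the splitting method and variable time steps of [PRV], and it uses DiPerna's idea of passing to exponentials of the Riemann invariants. It uses no estimate from the papers above. There are three simplifications.

* **A direct proof of the triangle inequality for wave strengths** (Proposition 1(c)). An inequality of this kind is known by combining Bakhvalov's theorem with DiPerna's verification of its hypotheses. Here it follows from two balance identities and one differentiation at $\gamma=1$. It replaces the Nishida–Smoller theory.
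* **No case analysis for the source.** By the triangle inequality and Galilean invariance, the effect of the source is the single estimate (21).
* **Greedy sampling.** Each sampling point is chosen to keep the accumulated sampling error small in $H^{-1}$. This is the familiar argument for balancing vectors (see [AS]), applied to Glimm's errors. The same bound controls the total charge and proves consistency.

We take as known only Helly's theorem and the textbook description of shocks and rarefactions recalled next.

## 2. Waves

Put $\varepsilon=(\gamma-1)/2$ and

$$
h=\sqrt\gamma\,\frac{\rho^\varepsilon-1}{\varepsilon},\qquad c=\sqrt\gamma\,\rho^\varepsilon=\sqrt\gamma+\varepsilon h,\qquad r=u-h,\qquad s=u+h,
$$

with $h=\log\rho$ if $\varepsilon=0$. A *state* is a pair $U=(u,h)$, and its *mirror image* is $\bar U=(-u,h)$. We write $|U|=\max(|u|,|h|)$ and $K_W=\{|U|\le W\}$.

In Sections 2 and 3, fix $B\ge1$ and let $0\le\varepsilon\le1/(6B)$. Then $\frac12\le c\le2$ on $K_{3B}$. Since $dh=c\,d\log\rho$, we have $|\log\rho|\le2|h|$ there.

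The elementary waves of the Euler equations without source are as follows (see [S, Ch. 17–18]). Consider a 1-wave with left state $U$ and right state $U'$, and let $y=\log(\rho'/\rho)$. If $y\le0$, it is a rarefaction and $s'=s$. If $y>0$, it is a shock and

$$
u-u'=\sqrt{(\rho'^{\,\gamma}-\rho^\gamma)(1/\rho-1/\rho')}.
$$

The pair $(U,U')$ is a 2-wave exactly when $(\bar U',\bar U)$ is a 1-wave. The speeds in a 1-wave lie between the values of $u-c$ at its two ends, and likewise for a 2-wave with $u+c$. A 1-wave followed by a 2-wave is a self-similar weak solution.

Let $S(x)=(\sinh x)/x$. This function is smooth, even and increasing on $[0,\infty)$, with $S(0)=1$. With $c$ evaluated at $U$, the relations for a 1-shock become

$$
h'-h=c\,e^{\varepsilon y/2}\,y\,S(\varepsilon y/2),\qquad
u-u'=c\,e^{\varepsilon y/2}\,y\,\sqrt{S(\gamma y/2)\,S(y/2)}. \tag{3}
$$

In particular $u-u'\ge h'-h>0$. Write $\Delta$ for the right value minus the left value across a wave. We obtain:

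> **(W)** Across a shock, none of $u,r,s$ increases. Across a rarefaction, $\Delta u=|\Delta h|$, one of $r,s$ is constant, and the other increases by $2|\Delta h|$.

A wave in $K_{3B}$ has $|y|\le12B$, so (3) also gives

$$
|\Delta U|\le S(12B)\,|\Delta h|. \tag{4}
$$

**The Riemann problem.** Along 1-waves write $u-u'=\varphi(h,h')$. The function $\varphi$ is continuous and strictly increasing in $h'$. It has the sign of $h'-h$, and $|\varphi|\ge|h'-h|$.

Let $U_L,U_R\in K_W$ with $W\le B$. The middle state $U_*$ of the Riemann solution is determined by

$$
\varphi(h_L,h_*)+\varphi(h_R,h_*)=u_L-u_R.
$$

The left side is at most $-2W$ at $h_*=-2W$, and at least $2W$ at $h_*=2W$. So there is a unique root. Moreover,

$$
|h_*-h_L|+|h_*-h_R|\le|U_R-U_L|,\qquad U_*\in K_{3W}. \tag{5}
$$

Indeed, if $h_*$ lies between $h_L$ and $h_R$, the sum equals $|h_R-h_L|$. One wave is then a rarefaction, so $|u_*|\le3W$. Otherwise the two values of $\varphi$ have the same sign. The sum is then at most $|u_L-u_R|$, and $u_*$ lies between $u_L$ and $u_R$.

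Thus the Riemann solution stays in $K_{3W}$, and its speeds are at most $3W+2$ in absolute value. By uniqueness, the part of it between any two of its states is the Riemann solution for those two states.

## 3. The triangle inequality

For a small parameter $k>0$, set

$$
\Phi=\frac{e^{ks}+e^{-kr}-2}{2k},\qquad \Theta=\frac{e^{ks}-e^{-kr}}{2k}.
$$

These functions extend smoothly to $k=0$, where $\Phi=h$ and $\Theta=u$. They satisfy $\Phi(\bar U)=\Phi(U)$ and $\Theta(\bar U)=-\Theta(U)$. For the Riemann problem $(U_L,U_R)$, define the *strengths* $a,b$ of the two waves, and the total strength $d$, by

$$
a=\Phi(U_*)-\Phi(U_L),\qquad b=\Phi(U_*)-\Phi(U_R),\qquad d(U_L,U_R)=|a|+|b|.
$$

**Proposition 1.** *For each $B\ge1$ there are $k>0$ and $\varepsilon_0\in(0,1/(6B)]$ such that the following hold for $0\le\varepsilon\le\varepsilon_0$, whenever all arguments of $d$ lie in $K_B$.*

*(a) The number $d=d(U_L,U_R)$ is the total variation of $\Phi$ across the Riemann solution, and*

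$$
|h_R-h_L|\le2d,\qquad u_R-u_L\le2d,\qquad d\le2|U_R-U_L|.
$$

*(b) $d\big(U_L+(\delta,0),\,U_R+(\delta,0)\big)\le(1+|\delta|/B)\,d(U_L,U_R)$.*

*(c) $d(U_L,U_R)\le d(U_L,U_M)+d(U_M,U_R)$.*

**Proof of (a) and (b).** As $k\to0$, we have $\Phi\to h$ in $C^2(K_{3B})$. By (4), for all small $k$, uniformly in $\varepsilon$, every wave in $K_{3B}$ satisfies

$$
|\Delta\Phi-\Delta h|\le\tfrac12|\Delta h|. \tag{6}
$$

So $\Phi$ is monotone along rarefactions, and a wave is a shock exactly when its strength is positive. Part (a) follows from (6), (W) and (5).

Translation by $(\delta,0)$ maps Riemann solutions to Riemann solutions. It changes $\Delta\Phi$ across a wave by a mixed second difference of $\Phi$, with increments $(\delta,0)$ and $\Delta U$. Since $D^2\Phi\to0$, (4) and (6) show that for small $k$ this change is at most $|\delta||\Delta h|/(2B)\le|\delta||\Delta\Phi|/B$. This proves (b). ∎

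By (a), all strengths in Riemann problems with data in $K_B$ are at most $4B$. For (c) we need to know how $\Theta$ changes across a wave.

**Lemma 2.** *Let $k>0$ be small, and then let $\varepsilon$ be small, depending on $k$. There is a function $G\ge0$ on $(-\infty,4B]\times K_B$, vanishing for $a\le0$, such that*

$$
\Theta(U)-\Theta(U')=a+G(a,U) \tag{7}
$$

*for every 1-wave $(U,U')$ in $K_{3B}$ with $U\in K_B$ and $a=\Phi(U')-\Phi(U)\le4B$. For $a>0$, regarding $G$ as a function of $(a,r,s)$, we have*

$$
G/a\ \text{ is nondecreasing in }a,\qquad 0\le G_r\le\tfrac14,\qquad 0\le G_s\le\tfrac14. \tag{8}
$$

**Proof.** Since $\Phi+\Theta=(e^{ks}-1)/k$, equation (7) says that $G=(e^{ks}-e^{ks'})/k$. This vanishes for rarefactions.

For shocks, (3) shows that $a$ and $G$ are smooth functions of $(y,U,k,\varepsilon)$, including at $y=0$, $k=0$ and $\varepsilon=0$. When $k=\varepsilon=0$,

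$$
a=y,\qquad G=2\sinh(y/2)-y.
$$

Hence, for small $k$ and $\varepsilon$, we have $\partial a/\partial y\ge\frac12$ for $0\le y\le12B$ and $U\in K_B$. So we may use $a\in[0,4B]$ as the parameter in place of $y$.

By (3), $s-s'=O(y^3)$. Taylor's formula therefore gives $G=a^3\Gamma$, with $\Gamma$ smooth in $(a,U,k,\varepsilon)$ up to $a=0$. At $k=\varepsilon=0$, the function $\Gamma=(2\sinh(a/2)-a)/a^3$ is at least $1/24$, nondecreasing in $a$, and independent of $U$. By compactness, for all small $k$ and $\varepsilon$,

$$
\Gamma>0,\qquad 2\Gamma+a\Gamma_a>0,\qquad |G_r|,\,|G_s|\le\tfrac14\qquad\text{on }[0,4B]\times K_B.
$$

Since $(G/a)_a=a(2\Gamma+a\Gamma_a)$, it remains only to prove $G_r,G_s\ge0$. This is where we need $k>0$.

Fix such a $k$, and first take $\varepsilon=0$. By (3), $r'-r$ and $s'-s$ then depend only on $y$. So there are functions $X,Y$ with

$$
2a+G=\frac{e^{-kr'}-e^{-kr}}{k}=e^{-kr}X(y),\qquad G=e^{ks}Y(y).
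$$

At fixed $y$, this gives $\partial_ra=-k(a+G/2)$ and $\partial_sa=-kG/2$. Differentiating the identity $G(a,r,s)=e^{ks}Y(y)$ in $r$ and in $s$ at fixed $y$, we find

$$
G_r=k\,(a+G/2)\,G_a,\qquad G_s=k\,G\,(1+G_a/2).
$$

Both are at least $kG$, because $aG_a\ge G\ge0$. Dividing by $a^3$ gives $\Gamma_r,\Gamma_s\ge k\Gamma>0$ for $a>0$, and by continuity also for $a=0$. As $[0,4B]\times K_B$ is compact, $\Gamma_r$ and $\Gamma_s$ remain positive there for small $\varepsilon>0$. ∎

**Proof of Proposition 1(c).** Apply (7) to the 1-wave of a Riemann solution and to the mirror image of its 2-wave. Together with the definition of $a$ and $b$, this gives

$$
\Phi(U_R)-\Phi(U_L)=a-b,\qquad \Theta(U_L)-\Theta(U_R)=a+b+G(a,U_L)+G(b,\bar U_R).
$$

Let $(a,b)$, $(a_1,b_1)$ and $(a_2,b_2)$ be the strengths for $(U_L,U_R)$, $(U_L,U_M)$ and $(U_M,U_R)$. The increments of $\Phi$ and $\Theta$ add, so

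$$
a-b=a_1-b_1+a_2-b_2 \tag{9}
$$

and

$$
\begin{aligned}
a+b+G(a,U_L)+G(b,\bar U_R)={}&a_1+b_1+a_2+b_2\\
&+G(a_1,U_L)+G(a_2,U_M)\\
&+G(b_2,\bar U_R)+G(b_1,\bar U_M).
\end{aligned}
\tag{10}
$$

Put $m=|a_1|+|b_1|+|a_2|+|b_2|$, and suppose that $|a|+|b|>m$. By (9), $|a-b|\le m$, so $a$ and $b$ are nonzero and have the same sign. If both were negative, (10) and $G\ge0$ would give $a+b\ge-m$, which is false. Hence $a,b>0$ and $a+b>m$. Adding and subtracting (9), we get

$$
a>a_1^++a_2^+,\qquad b>b_1^++b_2^+, \tag{11}
$$

where $z^\pm=\max(\pm z,0)$.

On the way from $U_L$ to $U_M$, the invariants $r$ and $s$ increase only across rarefactions. By (W) and (6),

$$
(r_M-r_L)^++(s_M-s_L)^+\le4(a_1^-+b_1^-).
$$

Integrating the derivative bounds in (8) along the segment from $U_L$ to $U_M$ gives

$$
G(a_2,U_M)\le G(a_2,U_L)+a_1^-+b_1^-.
$$

Also $G(a_i,U_L)\le(a_i^+/a)\,G(a,U_L)$ for $i=1,2$, by (8) and (11). Therefore

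$$
G(a_1,U_L)+G(a_2,U_M)\le G(a,U_L)+a_1^-+b_1^-.
$$

The same argument for the mirrored triple $(\bar U_R,\bar U_M,\bar U_L)$ gives

$$
G(b_2,\bar U_R)+G(b_1,\bar U_M)\le G(b,\bar U_R)+a_2^-+b_2^-.
$$

Inserting these two bounds in (10) yields $a+b\le a_1^++b_1^++a_2^++b_2^+\le m$, a contradiction. ∎

**The functional.** Let $U$ be a step function with finitely many jumps and successive values $U_j\in K_B$. Put

$$
N(U)=|U(-\infty)|+|U(+\infty)|+4\sum_jd(U_j,U_{j+1}).
$$

By Proposition 1(a), both $\mathrm{TV}\,h$ and the sum $P$ of the upward jumps of $u$ are at most $2\sum_jd(U_j,U_{j+1})$. Also

$$
u(+\infty)-P\le u\le u(-\infty)+P,\qquad \mathrm{TV}\,u=2P+u(-\infty)-u(+\infty).
$$

Together with the upper bound on $d$, this gives

$$
\max\big(\|U\|_\infty,\ \mathrm{TV}\,u,\ \mathrm{TV}\,h\big)\le N(U)\le2\|U\|_\infty+8\,\mathrm{TV}\,U. \tag{12}
$$

The constants in (12) do not depend on $B$. This is what allows us to choose $B$ in advance.

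## 4. The scheme

We take all BV functions of $x$ to be right-continuous.

**Constants.** Let $U_0=(u_0,h(\rho_0))$. Since $\rho_0$ is bounded above and away from zero, we can choose $W_0\ge L+1$ such that $2\|U_0\|_\infty+8\,\mathrm{TV}\,U_0\le W_0$ for all $\gamma\in[1,2]$. Define

$$
\begin{aligned}
C_1&=2\|\rho_0\|_\infty+3\|\mu\|_\infty+1,\\
A&=1+2\|\sigma\|_\infty+\mathrm{TV}\,\sigma+\kappa\big(\|\Psi_-\|_\infty+2\beta C_1\big),\\
B&=3W_0\,e^{10A(T+1)}.
\end{aligned}
$$

Take $k$ and $\varepsilon_0$ from Proposition 1 for this $B$. Set $\gamma_0=1+2\varepsilon_0$, and fix $\gamma\in(1,\gamma_0]$.

**The mesh.** For a mesh size $\ell\in(0,1]$, let $I_j=[j\ell,(j+1)\ell)$ and

$$
W_n=W_0+An\ell,\qquad \tau_n=\frac{\ell}{10W_n},\qquad t_0=0,\qquad t_{n+1}=t_n+\tau_n.
$$

Since $\sum\tau_n=\infty$, there is a first index $n_*$ with $t_{n_*}>T$, and $t_{n_*}\le T+1$. From $W_{n+1}=(1+10A\tau_n)W_n$ we get

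$$
n\ell\le W_n\le W_0e^{10At_n}\le B/3\qquad(n\le n_*). \tag{13}
$$

**One time step.** Start from $U^0=U_0(j\ell)$ on $I_j$. Given $U^n$, constant on each cell, proceed as follows.

* *Evolve.* Solve the Riemann problems at the jumps of $U^n$. This defines a solution $U_\ell(t)$ of the equations without source for $t_n\le t<t_{n+1}$. Let $\hat U$ be the profile it reaches at time $t_{n+1}$.
* *Sample.* Set $\tilde U=\hat U((j+\theta_n)\ell)$ on $I_j$. The number $\theta_n\in[0,1)$ is chosen below.
* *Add the source.* Set $U^{n+1}=\tilde U+(\tau_nf^n,0)$, where

$$
f^n=-(\sigma u^n+\kappa\Psi^n)(j\ell)\ \text{ on }I_j,\qquad
\Psi^n(x)=\frac1{\tau_n}\int_{t_n}^{t_{n+1}}\Psi_-\,dt-\beta\int_{-\infty}^x(\rho^n-\mu)\,dx'.
$$

Write $Z(U)=(\rho,\rho u)$ and $F(U)=(\rho u,\rho u^2+\rho^\gamma)$. Let $\omega^n=Z(\tilde U)-Z(\hat U)$ be the sampling error of step $n$, and put $E^n=\sum_{i<n}\omega^i$. Adding the changes of $Z$ over the first $n$ steps gives the exact identity

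$$
Z(U^n)-Z(U^0)+\partial_x\int_0^{t_n}F(U_\ell)\,dt=\sum_{i<n}\tau_i\,(0,\rho^{i+1}f^i)+E^n
\qquad\text{in }\mathcal D'(\mathbb R). \tag{14}
$$

Let $\|\cdot\|_{-1}$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of the Hilbert space $H^{-1}(\mathbb R;\mathbb R^2)$, the dual of $H^1$.

**Lemma 3.** *There is a constant $D$, depending only on $B$, with the following property. For all small $\ell$, the numbers $\theta_n$ can be chosen so that the scheme is defined up to $n_*$ and, for $n\le n_*$,*

$$
U^n\text{ takes values in }K_B,\qquad N(U^n)\le W_n, \tag{15}
$$

$$
\text{the jumps of }U^n\text{ lie in }[-W_n,W_n],\qquad \rho^n(\pm\infty)=\mu_\pm, \tag{16}
$$

$$
\operatorname{supp}E^n\subset[-W_n,W_n],\qquad \|E^n\|_{-1}^2\le2D^2\ell\,\big((1+\ell)^n-1\big). \tag{17}
$$

Note that (13) and (17) imply

$$
\|E^n\|_{-1}^2\le2D^2e^B\ell. \tag{18}
$$

**Proof.** The statements hold for $n=0$, by (12) and the choice of $W_0$. Assume them up to some $n<n_*$.

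*Step 1: evolving and sampling do not increase $N$.* By (12), $U^n$ takes values in $K_{W_n}$. So the Riemann solutions take values in $K_{3W_n}\subset K_B$, and their speeds are at most $3W_n+2<5W_n$. In time $\tau_n$ the waves travel less than $\ell/2$, so they do not reach the cell midpoints. Thus $U_\ell$ is well defined.

By (4), (6) and (15), $\mathrm{TV}\,U_\ell(t)\le S(12B)B$. The map $Z$ is Lipschitz on $K_B$, uniformly in $\varepsilon$. Hence

$$
\mathrm{TV}\,Z(U_\ell(t))\le D,\qquad \mathrm{TV}\,Z(\hat U)\le D, \tag{19}
$$

with $D$ depending only on $B$. This defines $D$.

Given $x<x'$, cut $[x,x']$ at the cell midpoints. On each piece, $\hat U$ is part of a single Riemann solution. Proposition 1(a) and (c) therefore give

$$
d\big(\hat U(x),\hat U(x')\big)\le\mathrm{TV}\big(\Phi(\hat U);[x,x']\big).
$$

Sum this over consecutive sampling points. The right sides add up to $\mathrm{TV}\,\Phi(\hat U)=\sum_jd(U^n_j,U^n_{j+1})$, and the states at $\pm\infty$ are unchanged. So, for every choice of $\theta_n$,

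$$
N(\tilde U)\le N(U^n)\le W_n.
$$

The jumps of $\tilde U$ and $f^n$, and the support of $\omega^n$, lie in $[-W_n-\ell,W_n+\ell]$. Since $A\ge1$, this proves (16) and the first part of (17) for $n+1$.

*Step 2: the choice of $\theta_n$.* Let $\omega(\theta)$ be the sampling error produced by the choice $\theta_n=\theta$. By (19) and the inequality $\|\zeta\|_\infty\le\|\zeta\|_{H^1}$,

$$
\|\omega(\theta)\|_{-1}\le\|\omega(\theta)\|_{L^1}\le D\ell.
$$

On each cell, the mean $\bar\omega=\int_0^1\omega(\theta)\,d\theta$ equals the cell average of $Z(\hat U)$ minus $Z(\hat U)$. So $\bar\omega$ has integral zero on each cell, and $\|\bar\omega\|_{L^1}\le D\ell$. A function $\zeta\in H^1$ oscillates by at most $\ell^{1/2}\|\zeta\|_{H^1}$ on a cell. Hence $\|\bar\omega\|_{-1}\le D\ell^{3/2}$.

Choose $\theta_n$ so that $\langle E^n,\omega(\theta_n)\rangle$ is at most its mean value $\langle E^n,\bar\omega\rangle$. Then

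$$
\|E^{n+1}\|_{-1}^2\le\|E^n\|_{-1}^2+2D\ell^{3/2}\|E^n\|_{-1}+D^2\ell^2\le(1+\ell)\|E^n\|_{-1}^2+2D^2\ell^2.
$$

This proves (17) for $n+1$.

*Step 3: the electric field.* Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-B,B]$. We require $\ell$ to be so small that $2D^2e^B\ell\,\|\chi\|_{H^1}^2\le1$. Test the first component of (14) with $\chi$. By (18), the error term contributes at most 1. Using (15) and (13), we get

$$
\begin{aligned}
\int(\rho^n-\rho^0)\,dx&\le\sum_{i<n}\tau_i\big(\mu_-u^i(-\infty)-\mu_+u^i(+\infty)\big)+1\\
&\le\|\mu\|_\infty\sum_{i<n}\tau_iW_i+1\le\|\mu\|_\infty W_n+1.
\end{aligned}
$$

Now $\rho^n>0$, and $\rho^n=\rho^0=\mu$ outside $[-W_n,W_n]$. Therefore

$$
\|\rho^n-\mu\|_{L^1}\le\int_{-W_n}^{W_n}\big(\rho^0+|\mu|\big)\,dx+\int(\rho^n-\rho^0)\,dx\le C_1W_n.
$$

It follows that $\|\Psi^n\|_\infty+\mathrm{TV}\,\Psi^n\le(\|\Psi_-\|_\infty+2\beta C_1)W_n$. By (12), $\|u^n\|_\infty$ and $\mathrm{TV}\,u^n$ are at most $W_n$. The definition of $A$ now gives

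$$
\|f^n\|_\infty+\mathrm{TV}\,f^n\le AW_n. \tag{20}
$$

*Step 4: the source.* Put $\delta=\tau_nf^n$, with value $\delta_j$ on $I_j$. By (20), $\|\delta\|_\infty+\mathrm{TV}\,\delta\le A\ell/10$. Step 1 and (12) give $\|\tilde U\|_\infty\le W_n$, so all the states $\tilde U_i+(\delta_j,0)$ lie in $K_{W_{n+1}}\subset K_B$.

Apply the triangle inequality with intermediate state $\tilde U_{j+1}+(\delta_j,0)$, and then Proposition 1(b) and (a):

$$
d\big(U^{n+1}_j,U^{n+1}_{j+1}\big)\le\Big(1+\frac{\|\delta\|_\infty}{B}\Big)\,d\big(\tilde U_j,\tilde U_{j+1}\big)+2\,|\delta_{j+1}-\delta_j|. \tag{21}
$$

Sum over $j$ and use $4\sum_jd(\tilde U_j,\tilde U_{j+1})\le W_n\le B$. Each of the two end states moves by at most $\|\delta\|_\infty$. Thus

$$
N(U^{n+1})\le N(\tilde U)+3\|\delta\|_\infty+8\,\mathrm{TV}\,\delta\le W_n+A\ell=W_{n+1}.
$$

This proves (15) for $n+1$ and completes the induction. ∎

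## 5. Proof of the theorem

**Compactness.** The functions $U_\ell$ are defined on $[0,T]\times\mathbb R$ and take values in $K_B$. In particular $e^{-2B}\le\rho_\ell\le e^{2B}$. Their variation in $x$ is at most $S(12B)B$. For $\pm x>B$ they are independent of $x$, with density $\mu_\pm$.

Let $J$ be a bounded interval. By (19) and (20), each of the three operations in a time step changes $U_\ell$ by $O(\ell)$ in $L^1(J)$. Each step lasts at least $\ell/(10B)$. Hence

$$
\|U_\ell(t)-U_\ell(t')\|_{L^1(J)}\le C_J\big(|t-t'|+\ell\big). \tag{22}
$$

By Helly's theorem and a diagonal argument, there is a sequence $\ell\to0$ along which $U_\ell(t)$ converges in $L^1_{\rm loc}$ for every rational $t\in[0,T]$. By (22), it converges for every $t\in[0,T]$. The limit $U(t)$ inherits the bounds above. So the corresponding $(\rho,u)$ has properties 1–3, with $C$ depending only on $B$. Define $\Psi$ from $\rho$ by the formula in (1).

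**The source term.** Fix $t\in[0,T]$, and let $n$ be the index with $t_n\le t<t_{n+1}$. As $\ell\to0$:

* Both $U^n$ and $U^{n+1}$ tend to $U(t)$ in $L^1_{\rm loc}$, since they differ from $U_\ell(t)$ by $O(\ell)$.
* The integrals $\int_{-\infty}^x(\rho^n-\mu)$ tend uniformly in $x$ to $\int_{-\infty}^x(\rho(t)-\mu)$, since the integrands are supported in $[-B,B]$. Replacing $x\in I_j$ by $j\ell$ changes them by $O(\ell)$.
* The step functions equal to $\sigma(j\ell)$ on $I_j$ tend to $\sigma$ in $L^1_{\rm loc}$.

Moreover, the averages of $\Psi_-$ over the time steps tend to $\Psi_-$ in $L^1(0,T)$. All these functions are uniformly bounded. So the function equal to $(0,\rho^{n+1}f^n)$ for $t_n\le t<t_{n+1}$ converges in $L^1_{\rm loc}([0,T]\times\mathbb R)$ to

$$
g=\big(0,\,-\rho(\sigma u+\kappa\Psi)\big).
$$

**The equations.** By (18), $E^n\to0$ in $H^{-1}$. Passing to the limit in (14) gives, for every $t\in[0,T]$,

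$$
Z(U(t))-Z(U_0)+\partial_x\int_0^tF(U)\,dt'=\int_0^tg\,dt'\qquad\text{in }\mathcal D'(\mathbb R).
$$

Let $\zeta\in C_c^\infty([0,T)\times\mathbb R)$. Test this identity with $\zeta_t(t,\cdot)$, integrate over $t$, and integrate by parts in $t$. The result is

$$
\int_0^T\!\!\int_{\mathbb R}\big(Z(U)\,\zeta_t+F(U)\,\zeta_x+g\,\zeta\big)\,dx\,dt+\int_{\mathbb R}Z(U_0)\,\zeta(0,x)\,dx=0.
$$

This is the weak formulation of (1) with initial data $(\rho_0,u_0)$. The theorem is proved. ∎
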